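\documentclass[11pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\sph}{\mathbb S^{n-1}}
\newcommand{\cm}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\BMO}{\mathrm{BMO}(\rn)}
\newcommand{\CMO}{\mathrm{CMO}(\rn)}
\newcommand{\Lc}{L^\infty_{\mathrm c}}
\newcommand{\Cc}{C^\infty_{\mathrm c}(\rn)}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wB}{\widetilde B}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large A Short Proof of the Compactness Characterization\\
of Commutators on Ball Banach Function Spaces
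\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 47B47; Secondary 42B20, 42B25, 46E30.
\endgraf {\it Key words and phrases.} ball Banach function space, commutator,
BMO, CMO, Mazur lemma.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
Let $X$ be a ball Banach function space such that the Hardy--Littlewood maximal
operator is bounded on $X$ and on its associate space, and let $T_\Omega$ be a
non-zero homogeneous singular integral operator. This article gives a short proof
of the theorem of Tao, Yang, Yuan, and Zhang that $[b,T_\Omega]$ is bounded on $X$
exactly when $b\in\BMO$, and compact on $X$ exactly when $b\in\CMO$.
We place $X$ between a weighted Lebesgue space and its dual. The sufficiency of
$\CMO$ then comes from the H\"older inequality and its necessity from the Mazur lemma.
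Neither a Fr\'echet--Kolmogorov theorem nor a description of $\CMO$ by
vanishing oscillations is needed. The proof also removes the convexity assumption
on $X$ and the smoothness assumption on $\Omega$.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}\label{s1}

Throughout, $\Omega$ is a bounded measurable function on the unit sphere $\sph$,
extended to $\rn\setminus\{0\}$ by homogeneity of degree zero, such that
\begin{equation}\label{omega}
\int_{\sph}\Omega\,d\sigma=0\quad\text{and}\quad \|\Omega\|_{L^\infty(\sph)}>0.
\end{equation}
We write $K(z):=\Omega(z)/|z|^n$ and consider the operators
$$
T_\Omega f(x):=\lim_{\varepsilon\to0^+}\int_{|x-y|>\varepsilon}K(x-y)f(y)\,dy
\quad\text{and}\quad
[b,T_\Omega]f:=bT_\Omega f-T_\Omega(bf).
$$
With $\av h_B$ denoting the average of $h$ over a ball $B$, the space $\BMO$ consists of
those $b\in L^1_{\rm loc}(\rn)$ for which
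$\|b\|_*:=\sup_B\av{|b-\av b_B|}_B$ is finite, and $\CMO$ is the closure of $\Cc$
in this seminorm.

For Lipschitz $\Omega$ and $q\in(1,\infty)$, the work of Coifman et al.\ \cite{crw}
and Uchiyama \cite{u} shows that $\BMO$ and $\CMO$ characterize, respectively, the boundedness
and the compactness of $[b,T_\Omega]$ on $L^q(\rn)$. The compactness theorem was carried over to
Morrey spaces in \cite{cdw} and to weighted Lebesgue spaces in \cite{cc,gwy}.
Tao et al.\ \cite{tyyz} unified these results in the ball Banach function spaces
of Sawano et al.\ \cite{shyy} (see Definition \ref{bbfs} below).
Their proof of the sufficiency of $\CMO$ rests on a Fr\'echet--Kolmogorov theorem for $X$
and on bounds for maximal truncated singular integrals. Their proof of the necessity
combines local mean oscillations, a John--Nirenberg inequality in $X$, and lower and upper
estimates on test functions. It treats in turn the three conditions (on small, large, and
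distant balls) in a variant of Uchiyama's description of $\CMO$.

Later, Lorist and Nieraeth \cite{ln} and Mar\'in \cite{m} developed interpolation methods which
transfer compactness from $L^q(\rn)$ to other function spaces. These take the
$L^q(\rn)$ theorem as an input. They also require, respectively, convexity together with concavity,
and order continuity, and hence do not reach Morrey spaces. On weighted Lebesgue spaces,
more recent proofs of the necessity \cite{hos,ls} use the approximate weak factorization of
Hyt\"onen \cite{h}, and still proceed through the three vanishing conditions.

Here we give a direct proof, under the following assumption alone.

\begin{assumption}\label{assum}
The Hardy--Littlewood maximal operator $\cm$ is bounded on $X$ and on its associate space $X'$.
\end{assumption}

\begin{theorem}\label{main}
Let $X$ be a ball Banach function space satisfying Assumption \ref{assum},
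let $\Omega\in L^\infty(\sph)$ satisfy \eqref{omega}, and let $b\in L^1_{\rm loc}(\rn)$. Then
\begin{itemize}
\item[\rm(i)] $[b,T_\Omega]$ is bounded on $X$ if and only if $b\in\BMO$, and in this case
$\|[b,T_\Omega]\|_{X\to X}\sim\|b\|_*$;
\item[\rm(ii)] $[b,T_\Omega]$ is compact on $X$ if and only if $b\in\CMO$.
\end{itemize}
\end{theorem}

This contains the main result \cite[Theorem 1.2]{tyyz}. There it is assumed in addition that
$\Omega$ is Lipschitz and that, for some $s\in(1,\infty)$, the space
$X^{1/s}:=\{f:\ |f|^{1/s}\in X\}$ is a ball Banach function space with $\cm$ bounded on $(X^{1/s})'$.
(The case $\Omega=0$ is tacitly excluded there.)
Apart from textbook facts, our only input is the classical weighted upper bound
recalled in Lemma \ref{weighted}; the proof in \cite{tyyz} also starts from such a bound.
No lower bound or compactness theorem for commutators is assumed, even on $L^2(\rn)$.

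The main simplification is that the necessity of $\CMO$ follows from the rest of the theorem
by a soft argument. Every $b\in\BMO$ is a local limit of functions $\varphi_k\in\Cc$ which are
bounded in $\BMO$. The bilinear forms of the compact operators $[\varphi_k,T_\Omega]$ are
continuous functions on a certain compact space, and they converge pointwise to the form of
$[b,T_\Omega]$. If $[b,T_\Omega]$ is compact, this limit is continuous too, so suitable convex
combinations converge uniformly. By (i), the same convex combinations of the $\varphi_k$ converge
to $b$ in $\BMO$.

Viewing compact operators as continuous functions in order to apply the Mazur lemma
is an idea of Kalton \cite{k}; see Perfekt \cite{p} for a related approach to oscillation spaces.
We have not found it used to prove the necessity of $\CMO$. Since $X$ may be neither reflexive nor separable,
we take the compact space from an embedding $Y'\subset X\subset Y$, where $Y$ is a weighted Lebesgue space.
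The same embedding reduces the sufficiency of $\CMO$ to a size estimate on the kernel.
An embedding of $X$ into a weighted Lebesgue space is already used in \cite{tyyz},
under the convexity assumption, in order to define the operators. The other ingredients
adapt known arguments and are credited where they occur.

Section \ref{s2} contains the embedding and the proof of Theorem \ref{main}(i).
Theorem \ref{main}(ii) is proved in Section \ref{s3}, and examples are given in Section \ref{s4}.

We close with some notation. Functions may be complex-valued.
We write $\Lc$ for the space of bounded measurable functions with compact support, and
$f^{[m]}:=f\one_{\{x:\ |x|\le m,\ |f(x)|\le m\}}\in\Lc$ for the \emph{truncations} of $f$.
Integrals without a domain are over $\rn$, and $p':=p/(p-1)$.
The relation $\alpha\lesssim\beta$ means $\alpha\le C\beta$, where $C$ depends only on
$n$, $X$, and $\Omega$ unless otherwise indicated, and $\alpha\sim\beta$ means
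$\alpha\lesssim\beta\lesssim\alpha$.

\section{Characterization of bounded commutators}\label{s2}

We compare $X$ with weighted Lebesgue spaces in Subsection \ref{s2.1}, and prove the two
norm estimates for commutators in Subsection \ref{s2.2}.

\subsection{Ball Banach function spaces and weights}\label{s2.1}

\begin{definition}\label{bbfs}
Let $\|\cdot\|_X$ be a $[0,\infty]$-valued functional on the measurable functions on $\rn$
(modulo null functions) which is a complete norm on $X:=\{f:\ \|f\|_X<\infty\}$.
Then $X$ is a \emph{ball Banach function space} if
\begin{itemize}
\item[(i)] $\|g\|_X\le\|f\|_X$ whenever $|g|\le|f|$ almost everywhere;
\item[(ii)] $\|f_m\|_X\uparrow\|f\|_X$ whenever $0\le f_m\uparrow f$ almost everywhere;
\item[(iii)] $\one_B\in X$ and $\one_B\in X'$ for every ball $B$.
\end{itemize}
Here the \emph{associate space} $X'$ is given by the norm
$\|g\|_{X'}:=\sup_{\|f\|_X\le1}\int|fg|$.
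\end{definition}

We denote the closed unit balls of $X$ and $X'$ by $U$ and $U'$.
The space $X'$ is again a ball Banach function space, and the Lorentz--Luxemburg theorem
\cite[Section 71]{z} states that, for every measurable $f$,
\begin{equation}\label{LL}
\|f\|_X=\sup_{g\in U'}\int|fg|.
\end{equation}
The maximal operator is $\cm f(x):=\sup_{B\ni x}\av{|f|}_B$. Under Assumption \ref{assum},
let $A$ be the larger of its norms on $X$ and on $X'$. Since $\av{|f|}_B\one_B\le\cm f$, taking norms
and then the supremum over $f\in U$ gives
\begin{equation}\label{balls}
\|\one_B\|_X\|\one_B\|_{X'}\le A|B|\quad\text{for every ball }B.
\end{equation}

For a weight $w$ and $p\in(1,\infty)$, let $L^p_w:=L^p(\rn,w\,dx)$. Its dual under the pairing $\int fg$
is $L^{p'}_{w^{1-p'}}$. The Muckenhoupt classes $A_1$ and $A_p$ are defined by the finiteness of
$$
[w]_{A_1}:=\sup_B\frac{\av w_B}{\essinf_Bw}\quad\text{and}\quad
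[w]_{A_p}:=\sup_B\av w_B\av{w^{1-p'}}_B^{p-1}.
$$
We use the following facts from \cite[Chapter 7]{d}. If $w\in A_p$, then $w^{1-p'}\in A_{p'}$.
For $\gamma\in(0,n)$, we have $(1+|x|)^{-\gamma}\in A_1\subset A_p$. Finally, by the reverse H\"older
inequality, there exist $p\in(1,2)$ and $C$, depending only on $n$ and $A$, such that
\begin{equation}\label{RH}
\av{w^p}_B^{1/p}\le C\essinf_Bw\quad\text{for every ball $B$, whenever }[w]_{A_1}\le2A.
\end{equation}
From now on, we fix this $p$ and some $\gamma\in(n(2-p),n)$, and put
$$
v(x):=(1+|x|)^{-\gamma},\qquad Y:=L^p_v,\qquad Y':=L^{p'}_{v^{1-p'}}.
$$

Part (i) of the next lemma is the usual Rubio de Francia construction (see \cite{cmp}).
Part (ii) is a form of the self-improvement of $\cm$ on function spaces (compare \cite{lp,ln}).

\begin{lemma}\label{embed}
Let $X$ satisfy Assumption \ref{assum}.
\begin{itemize}
\item[\rm(i)] For any $f\in U$ and $g\in U'$, there is a weight $w$ with $[w]_{A_p}\le(2A)^p$,
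$\int|f|^pw\le4$, and $\int|g|^{p'}w^{1-p'}\le4$.
\item[\rm(ii)] The inclusions $Y'\subset X\subset Y$ and $X'\subset Y$ hold and are continuous.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $f\in U$ and $g\in U'$ are non-zero. Let
$$
F:=\sum_{k=0}^\infty\frac{\cm^kf}{(2A)^k}\quad\text{and}\quad
G:=\sum_{k=0}^\infty\frac{\cm^kg}{(2A)^k},
$$
where $\cm^k$ is the $k$-th iterate of $\cm$ and $\cm^0f:=|f|$.
These functions are positive, $|f|\le F$, $|g|\le G$, and
$\int FG\le\|F\|_X\|G\|_{X'}\le4$. Moreover, $\cm F\le2AF$ and $\cm G\le2AG$, so
$[F]_{A_1}$ and $[G]_{A_1}$ are at most $2A$.

For (i), take $w:=GF^{1-p}$, so that $w^{1-p'}=FG^{1-p'}$.
Both $|f|^pw$ and $|g|^{p'}w^{1-p'}$ are at most $FG$ and, for every ball $B$,
$$
\av w_B\av{w^{1-p'}}_B^{p-1}\le
\frac{\av G_B}{(\essinf_BF)^{p-1}}\cdot\frac{\av F_B^{p-1}}{\essinf_BG}\le(2A)^p.
$$

For (ii), we use \eqref{RH} to obtain
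$$
\av{|f|^p}_B^{1/p}\av{|g|^p}_B^{1/p}\lesssim\Big(\essinf_BF\Big)\Big(\essinf_BG\Big)
\le\av{FG}_B\le\frac4{|B|}.
$$
Take $B:=B(0,2^k)$ with $k\ge0$, and let $g$ be a fixed multiple of $\one_{B(0,1)}$. This gives
$\int_{B(0,2^k)}|f|^p\lesssim2^{kn(2-p)}$, and hence
$$
\int|f|^pv\lesssim\sum_{k=0}^\infty2^{-k\gamma}2^{kn(2-p)}\lesssim1.
$$
Thus, $X\subset Y$. Exchanging the roles of $f$ and $g$ gives $X'\subset Y$.
Finally, \eqref{LL} shows that $\|h\|_X\le\|h\|_{Y'}\sup_{g\in U'}\|g\|_Y\lesssim\|h\|_{Y'}$
for every $h\in Y'$.
\end{proof}

\subsection{Sufficiency and necessity of BMO}\label{s2.2}

Recall that $T_\Omega$ is bounded on $L^2(\rn)$, where its defining limit exists almost everywhere,
and that $\BMO\subset L^2_{\rm loc}(\rn)$; see \cite[Chapters 4 and 6]{d}.
The following estimate is classical. It follows from \cite{dr} and \cite{abkp};
see \cite{hrt,cpp} for the explicit dependence on the weight.

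\begin{lemma}\label{weighted}
Let $\Omega\in L^\infty(\sph)$ satisfy \eqref{omega}, $q\in(1,\infty)$, and $L\in[1,\infty)$.
There is a constant $C$, depending only on $n$, $\Omega$, $q$, and $L$, such that
$$
\|[b,T_\Omega]f\|_{L^q_w}\le C\|b\|_*\|f\|_{L^q_w}
$$
for all $b\in\BMO$, $f\in\Lc$, and weights $w$ with $[w]_{A_q}\le L$.
\end{lemma}

Hence, for $b\in\BMO$, the commutator extends continuously to every such $L^q_w$, in particular to
$Y$ and $Y'$. Any two extensions agree on their common domain, because the truncations of a function
converge to it in both spaces. As in \cite{tyyz}, the commutator on $X$ is the
restriction of these extensions; it is defined on all of $X$ since $X\subset Y$.

\begin{theorem}\label{upper}
Let $X$ and $\Omega$ be as in Theorem \ref{main}. If $b\in\BMO$, then
$\|[b,T_\Omega]\|_{X\to X}\lesssim\|b\|_*$.
\end{theorem}

\begin{proof}
Given $f\in U$ and $g\in U'$, choose $w$ by Lemma \ref{embed}(i). By Lemma \ref{weighted},
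$$
\int|g\,[b,T_\Omega]f|\le\|g\|_{L^{p'}_{w^{1-p'}}}\|[b,T_\Omega]f\|_{L^p_w}\lesssim\|b\|_*.
$$
Now apply \eqref{LL}.
\end{proof}

For $b\in L^1_{\rm loc}(\rn)$, the commutator is defined on $\Lc$, since $T_\Omega$ acts on $L^1(\rn)$
(by the Calder\'on--Zygmund theory for Lipschitz $\Omega$, and by \cite{s} in general).
The only property of it that we need is
\begin{equation}\label{off}
[b,T_\Omega]f(x)=\int[b(x)-b(y)]K(x-y)f(y)\,dy\quad\text{for almost every }x\notin\operatorname{supp}f.
\end{equation}
The proof of the next theorem is a dual form of Hyt\"onen's approximate weak factorization \cite{h}.
On a suitable pair of balls the kernel is almost constant, and the error can be absorbed.

\begin{theorem}\label{lower}
Let $X$ and $\Omega$ be as in Theorem \ref{main}, and let $b\in L^1_{\rm loc}(\rn)$. Then
$$
\|b\|_*\lesssim N:=\sup_{f\in U\cap\Lc}\|[b,T_\Omega]f\|_X.
$$
\end{theorem}

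\begin{proof}
Fix a Lebesgue point $z_0\ne0$ of $K$ with $K(z_0)\ne0$, and then $\delta\in(0,|z_0|/4)$ such that
$$
\av{|K/K(z_0)-1|}_{B(z_0,2\delta)}\le2^{-n-3}.
$$
Given a ball $B:=B(x_0,r)$, put $z:=(r/\delta)z_0$ and $\wB:=B(x_0-z,r)$.
The balls $B$ and $\wB$ have disjoint closures, both lie in a ball of measure comparable to $|B|$,
and $|K(z)|\sim|B|^{-1}$. Let $e(x,y):=K(x-y)/K(z)-1$. Since $B-\wB\subset B(z,2r)$, homogeneity gives
\begin{equation}\label{small}
\av{|e(x,\cdot)|}_{\wB}\le\tfrac18\quad(x\in B)
\qquad\text{and}\qquad
\av{|e(\cdot,y)|}_B\le\tfrac18\quad(y\in\wB).
\end{equation}
Consider the finite quantity
$$
D:=\av{|b-\av b_{\wB}|}_B+\av{|b-\av b_B|}_{\wB}.
$$
As $|\av b_B-\av b_{\wB}|\le D$, we have
$|b(x)-b(y)|\le|b(x)-\av b_{\wB}|+D+|\av b_B-b(y)|$. Hence, by \eqref{small},
$$
\frac1{|B|^2}\int_B\int_{\wB}|b(x)-b(y)|\,|e(x,y)|\,dy\,dx\le\frac D4.
$$
Let $|f|\le\one_{\wB}$ and $|g|\le\one_B$. Writing $1=K(x-y)/K(z)-e(x,y)$ and using \eqref{off}, we get
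\begin{align*}
\bigg|\frac1{|B|^2}\int_B\int_{\wB}[b(x)-b(y)]f(y)g(x)\,dy\,dx\bigg|
&\le\frac{|\int g\,[b,T_\Omega]f|}{|K(z)||B|^2}+\frac D4\\
&\le\frac{N\|\one_{\wB}\|_X\|\one_B\|_{X'}}{|K(z)||B|^2}+\frac D4\le CN+\frac D4,
\end{align*}
where the last step uses \eqref{balls} for a ball containing $B\cup\wB$.
With $f=\one_{\wB}$ and a suitable $g$ of modulus $\one_B$, the left-hand side is the first term of $D$.
With $g=\one_B$ and a suitable $f$ of modulus $\one_{\wB}$, it is the second term.
Adding, we find $D\le2CN+D/2$. Therefore, $\av{|b-\av b_B|}_B\le2D\le8CN$.
\end{proof}

Theorem \ref{main}(i) follows from Theorems \ref{upper} and \ref{lower}.

\section{Characterization of compact commutators}\label{s3}

Theorem \ref{main}(ii) is the combination of the following two results, in which
$X$ and $\Omega$ are as in Theorem \ref{main}.

\begin{theorem}\label{suff}
If $b\in\CMO$, then $[b,T_\Omega]$ is compact on $X$.
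\end{theorem}

\begin{theorem}\label{nec}
If $b\in L^1_{\rm loc}(\rn)$ and $[b,T_\Omega](U\cap\Lc)$ is relatively compact in $X$,
then $b\in\CMO$.
\end{theorem}

\begin{remark}
The space $\Lc$ need not be dense in $X$. The conclusions of Theorems \ref{upper} and \ref{suff}
hold on all of $X$, whereas the hypotheses of Theorems \ref{lower} and \ref{nec} involve only $\Lc$.
Thus, the necessity parts of Theorem \ref{main} hold for any extension of the commutator from $\Lc$ to $X$.
\end{remark}

\subsection{Proof of Theorem \ref{suff}}

We remove a neighborhood of the diagonal, as in \cite{cc,tyyz}. What remains is
an integral operator of Hille--Tamarkin type from $Y$ to $Y'$.

\begin{proof}[Proof of Theorem \ref{suff}]
By Theorem \ref{upper}, and because norm limits of compact operators are compact, we may assume that
$b\in\Cc$. Constants in this proof may depend on $b$. For $\varepsilon>0$, let $S_\varepsilon$ be the
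integral operator with kernel
$$
k_\varepsilon(x,y):=[b(x)-b(y)]K(x-y)\one_{\{|x-y|>\varepsilon\}}.
$$
This kernel vanishes unless $x$ or $y$ belongs to the bounded set $\operatorname{supp}b$. Consequently,
$$
|k_\varepsilon(x,y)|\le C_\varepsilon(1+|x|)^{-n}(1+|y|)^{-n}.
$$
Let $d\mu:=v^{1-p'}dx$, so that $Y'=L^{p'}(\mu)$. The function $(1+|x|)^{-n}$ belongs to $Y'$, because
$np'-\gamma(p'-1)>n$. Thus, $k_\varepsilon\in L^{p'}(\mu\times\mu)$.
By the H\"older inequality, any kernel $k\in L^{p'}(\mu\times\mu)$ defines an operator from $Y$ to $Y'$
of norm at most $\|k\|_{L^{p'}(\mu\times\mu)}$. Finite sums of products $h_1(x)h_2(y)$, with $h_1,h_2\in Y'$,
are dense in $L^{p'}(\mu\times\mu)$ and define operators of finite rank.
Hence $S_\varepsilon$ is compact from $Y$ to $Y'$. By Lemma \ref{embed}(ii), it is compact on $X$.

Since $b$ is Lipschitz, a splitting into dyadic annuli gives, for $f\in\Lc$ and almost every $x$,
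$$
|[b,T_\Omega]f(x)-S_\varepsilon f(x)|\lesssim\int_{|x-y|\le\varepsilon}\frac{|f(y)|}{|x-y|^{n-1}}\,dy
\lesssim\varepsilon\cm f(x).
$$
Both operators are continuous on $Y$, so the bound by $\varepsilon\cm f$ passes from the truncations
$f^{[m]}$ to any $f\in X$. Therefore, $\|[b,T_\Omega]-S_\varepsilon\|_{X\to X}\lesssim\varepsilon$,
and letting $\varepsilon\to0^+$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{nec}}

By Lemma \ref{embed}(ii), $U$ and $U'$ are bounded convex subsets of the reflexive space $Y$.
They are also closed in $Y$: a sequence converging in $Y$ has a subsequence converging almost everywhere,
and Definition \ref{bbfs} gives $\|\liminf_m|f_m|\|_X\le\liminf_m\|f_m\|_X$, and likewise for $X'$.
\emph{We equip $U$ and $U'$ with the weak topology of $Y$.} Then $U\times U'$ is a compact Hausdorff space.

For $a\in\BMO$, define
$$
\Phi_a(f,g):=\int g\,[a,T_\Omega]f,\qquad(f,g)\in U\times U'.
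$$
The map $a\mapsto\Phi_a$ is linear and, by \eqref{LL} and Theorem \ref{main}(i),
\begin{equation}\label{iso}
\sup_{U\times U'}|\Phi_a|=\|[a,T_\Omega]\|_{X\to X}\sim\|a\|_*.
\end{equation}
We need two lemmas. The first one adapts the observation of Kalton \cite{k} to this topology.

\begin{lemma}\label{cont}
If $a\in\BMO$ and $[a,T_\Omega](U\cap\Lc)$ is relatively compact in $X$,
then $\Phi_a$ is continuous on $U\times U'$.
\end{lemma}

\begin{proof}
Put $S:=[a,T_\Omega]$, and let $\mathcal K$ be the closure of $S(U\cap\Lc)$ in $X$.
The inclusion of $\mathcal K$ into $Y$, with its weak topology, is a continuous injection of a compact space
into a Hausdorff space. Hence $\mathcal K$ is weakly closed in $Y$ and, on $\mathcal K$,
the weak topology of $Y$ coincides with the norm topology of $X$.
The operator $S$ is bounded on $Y$, and so weakly continuous, and $U\cap\Lc$ is dense in $U$ by truncation.
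It follows that $S(U)\subset\mathcal K$ and that $S$ is continuous from $U$ to $(X,\|\cdot\|_X)$.

Now fix $(f_0,g_0)\in U\times U'$ and $\varepsilon>0$. Since $Sf_0\in\mathcal K$ and, by Lemma \ref{weighted},
$S(\Lc)\subset Y'$, there is an $h\in Y'$ with $\|Sf_0-h\|_X<\varepsilon$. For all $(f,g)\in U\times U'$,
$$
|\Phi_a(f,g)-\Phi_a(f_0,g_0)|\le\|Sf-Sf_0\|_X+2\varepsilon+\bigg|\int(g-g_0)h\bigg|.
$$
The first and the last terms on the right tend to zero as $(f,g)\to(f_0,g_0)$.
As $\varepsilon$ is arbitrary, $\Phi_a$ is continuous at $(f_0,g_0)$.
\end{proof}

The second lemma rests on a standard truncation of $\BMO$ functions.

\begin{lemma}\label{approx}
For any $b\in\BMO$, there are $\varphi_k\in\Cc$ such that $\sup_k\|\varphi_k\|_*<\infty$ and
$\Phi_{\varphi_k}\to\Phi_b$ pointwise on $U\times U'$.
\end{lemma}

\begin{proof}
By linearity, we may assume that $b$ is real-valued. Put
$$
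\ell_k(x):=\max\{k-\log|x|,0\}\quad\text{and}\quad a_k:=\max\{-\ell_k,\min\{b,\ell_k\}\}.
$$
Recall that $\log|x|\in\BMO$, and that the maximum and the minimum of real-valued $u_1,u_2\in\BMO$ have
seminorm at most $2(\|u_1\|_*+\|u_2\|_*)$. Hence $\sup_k\|a_k\|_*<\infty$. Also, $a_k$ has compact support,
$|a_k|\le|b|$, and $a_k\to b$ almost everywhere. Let $\varphi_k\in\Cc$ be a mollification of $a_k$ with
$\|\varphi_k-a_k\|_{L^2}<1/k$. Then $\|\varphi_k\|_*\le\|a_k\|_*$ and $\varphi_k\to b$ in $L^2_{\rm loc}(\rn)$.

For $f,g\in\Lc$, the boundedness of $T_\Omega$ on $L^2(\rn)$ gives
$$
\bigg|\int g\,[b-\varphi_k,T_\Omega]f\bigg|\lesssim
\|(b-\varphi_k)g\|_{L^2}\|f\|_{L^2}+\|g\|_{L^2}\|(b-\varphi_k)f\|_{L^2}\to0.
$$
For any $w\in A_p$, the forms on the left are uniformly bounded on $L^p_w\times L^{p'}_{w^{1-p'}}$
by Lemma \ref{weighted}. By density, they tend to zero at every point of this product.
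By Lemma \ref{embed}(i), each point of $U\times U'$ lies in such a product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
Theorem \ref{lower} shows that $b\in\BMO$. Choose $\varphi_k$ as in Lemma \ref{approx}.
By Lemma \ref{cont}, $\Phi_b$ is continuous on $U\times U'$. By the same lemma and Theorem \ref{suff},
so is each $\Phi_{\varphi_k}$. The functions $\Phi_{\varphi_k}$ are uniformly bounded by \eqref{iso}, and
converge pointwise to $\Phi_b$. By the Riesz representation theorem and dominated convergence,
they converge to $\Phi_b$ weakly in the Banach space $C(U\times U')$.

The Mazur lemma states that the weak limit of a sequence in a Banach space lies in the norm closure
of its convex hull. So, for any $\varepsilon>0$, some finite convex combination $\varphi\in\Cc$ of the
$\varphi_k$ satisfies $\sup_{U\times U'}|\Phi_b-\Phi_\varphi|<\varepsilon$.
By \eqref{iso}, $\|b-\varphi\|_*\lesssim\varepsilon$. Thus, $b\in\CMO$.
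\end{proof}

\section{Applications}\label{s4}

To apply Theorem \ref{main}, one only has to check Assumption \ref{assum}.

\subsection{Morrey spaces and other known examples}

Assumption \ref{assum} is verified in \cite[Section 4]{tyyz} for the following spaces:
\begin{itemize}
\item Morrey spaces $M^q_r(\rn)$ with $1<r\le q<\infty$;
\item mixed-norm Lebesgue spaces with all exponents in $(1,\infty)$;
\item variable Lebesgue spaces whose exponent is globally log-H\"older continuous and bounded away from $1$ and $\infty$;
\item weighted Lebesgue spaces $L^q_w$ with $q\in(1,\infty)$ and $w\in A_q$;
\item Orlicz and Orlicz-slice spaces with all type exponents and integrability exponents in $(1,\infty)$.
\end{itemize}
On each of them, Theorem \ref{main} holds for every bounded $\Omega$ satisfying \eqref{omega}.

\subsection{Lorentz spaces}

Let $q\in(1,\infty)$ and $X:=L^{q,1}(\rn)$, so that $X'=L^{q',\infty}(\rn)$.
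By real interpolation, $\cm$ is bounded on both spaces, and hence Theorem \ref{main} applies to $X$ and to $X'$.
For every $s\in(1,\infty)$, however, the space $X^{1/s}=L^{q/s,1/s}(\rn)$ is not normable; see \cite{hunt}.
Thus, $X$ satisfies Assumption \ref{assum} but not the convexity assumption of \cite[Theorem 1.2]{tyyz}.

\begin{thebibliography}{99}

\bibitem{abkp} J. \'Alvarez, R. J. Bagby, D. S. Kurtz and C. P\'erez,
Weighted estimates for commutators of linear operators, Studia Math. 104 (1993), 195--209.

\bibitem{cdw} Y. Chen, Y. Ding and X. Wang,
Compactness of commutators for singular integrals on Morrey spaces, Canad. J. Math. 64 (2012), 257--281.

\bibitem{cpp} D. Chung, M. C. Pereyra and C. P\'erez,
Sharp bounds for general commutators on weighted Lebesgue spaces, Trans. Amer. Math. Soc. 364 (2012), 1163--1177.

\bibitem{cc} A. Clop and V. Cruz,
Weighted estimates for Beltrami equations, Ann. Acad. Sci. Fenn. Math. 38 (2013), 91--113.

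\bibitem{crw} R. R. Coifman, R. Rochberg and G. Weiss,
Factorization theorems for Hardy spaces in several variables, Ann. of Math. (2) 103 (1976), 611--635.

\bibitem{cmp} D. Cruz-Uribe, J. M. Martell and C. P\'erez,
Weights, Extrapolation and the Theory of Rubio de Francia, Birkh\"auser, Basel, 2011.

\bibitem{d} J. Duoandikoetxea,
Fourier Analysis, Grad. Stud. Math. 29, Amer. Math. Soc., Providence, RI, 2001.

\bibitem{dr} J. Duoandikoetxea and J. L. Rubio de Francia,
Maximal and singular integral operators via Fourier transform estimates, Invent. Math. 84 (1986), 541--561.

\bibitem{gwy} W. Guo, H. Wu and D. Yang,
A revisit on the compactness of commutators, Canad. J. Math. 73 (2021), 1667--1697.

\bibitem{hunt} R. A. Hunt,
On $L(p,q)$ spaces, Enseign. Math. (2) 12 (1966), 249--276.

\bibitem{h} T. Hyt\"onen,
The $L^p$-to-$L^q$ boundedness of commutators with applications to the Jacobian operator,
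J. Math. Pures Appl. (9) 156 (2021), 351--391.

\bibitem{hos} T. Hyt\"onen, T. Oikari and J. Sinko,
Fractional Bloom boundedness and compactness of commutators, Forum Math. 35 (2023), 809--830.

\bibitem{hrt} T. Hyt\"onen, L. Roncal and O. Tapiola,
Quantitative weighted estimates for rough homogeneous singular integrals, Israel J. Math. 218 (2017), 133--164.

\bibitem{k} N. J. Kalton,
Spaces of compact operators, Math. Ann. 208 (1974), 267--278.

\bibitem{ls} A. Laukkarinen and J. Sinko,
Compactness of commutators of rough singular integrals, arXiv:2503.05390.

\bibitem{lp} A. K. Lerner and C. P\'erez,
A new characterization of the Muckenhoupt $A_p$ weights through an extension of the Lorentz--Shimogaki theorem,
Indiana Univ. Math. J. 56 (2007), 2697--2722.

\bibitem{ln} E. Lorist and Z. Nieraeth,
Extrapolation of compactness on Banach function spaces, J. Fourier Anal. Appl. 30 (2024); arXiv:2306.11449.

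\bibitem{m} J. J. Mar\'in,
The bounded approximation property in Banach function lattices, interpolation of the essential norm,
and applications, arXiv:2611.14807.

\bibitem{p} K.-M. Perfekt,
Duality and distance formulas in spaces defined by means of oscillation, Ark. Mat. 51 (2013), 345--361.

\bibitem{shyy} Y. Sawano, K.-P. Ho, D. Yang and S. Yang,
Hardy spaces for ball quasi-Banach function spaces, Dissertationes Math. 525 (2017), 1--102.

\bibitem{s} A. Seeger,
Singular integral operators with rough convolution kernels, J. Amer. Math. Soc. 9 (1996), 95--105.

\bibitem{tyyz} J. Tao, D. Yang, W. Yuan and Y. Zhang,
Compactness characterizations of commutators on ball Banach function spaces,
Potential Anal. 58 (2023), 645--679; numbering as in arXiv:2101.07407.

\bibitem{u} A. Uchiyama,
On the compactness of operators of Hankel type, T\^ohoku Math. J. (2) 30 (1978), 163--171.

\bibitem{z} A. C. Zaanen,
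Integration, North-Holland, Amsterdam, 1967.

\end{thebibliography}

\end{document}
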